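\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\makeatletter
\def\section{\@startsection{section}{1}{\z@}{-3.5ex}{2.3ex}{\normalsize\bfseries}}
\def\subsection{\@startsection{subsection}{2}{\z@}{-3ex}{1.5ex}{\normalsize\bfseries}}
\def\@seccntformat#1{\csname the#1\endcsname.\hspace{2mm}}
\makeatother

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\UU}{\mathrm U}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\const}{\mathrm{const}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\head}[1]{\par\medskip\textsc{#1}}
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\noindent
{\bf HUA TYPE INTEGRALS OVER UNITARY GROUPS\\
AND THE STEREOGRAPHIC PROJECTION}

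\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Neretin proved that certain measures on $\SO(n)$, $\UU(n)$, $\Sp(n)$,
whose densities are products of powers of the corner minors of $1+g$,
are consistent under a projection from size $n$ to size $n-1$, up to an
explicit product of $\Gamma$-functions. We give a short proof for the
whole range of the parameters. One substitution on the unit sphere, the
same for all three series, splits the factor into two beta integrals.
The proof needs no radial parts, Selberg integrals, matrix Jacobians or
hypergeometric series.
\end{abstract}

\bigskip

Throughout, $\K$ is $\R$, $\CC$ or $\HH$, and $d=1,2,4$ is its real
dimension. The corresponding group $\SO(n)$, $\UU(n)$ or $\Sp(n)$ is
written $G_n$, and $\sigma_n$ is its Haar probability measure. The group
$G_0$ is trivial. The symbol $[g]_k$ stands for the upper left
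$k\times k$ corner of $g$. The determinant of a quaternionic matrix is
the nonnegative fourth root of the determinant of the underlying real
operator.

Split off the first row and column of $g\in G_n$ and set
$$
g=\begin{pmatrix}p&Q\\R&T\end{pmatrix},\qquad
\Upsilon(g)=T-R(1+p)^{-1}Q\qquad(p\in\K,\ p\ne-1).
$$
Fix complex numbers $\lambda_k,\mu_k$ with $\lambda_0=\mu_0=0$. For
$\K=\R,\HH$ we take all $\mu_k=0$. Put $D_0=1$ and
\begin{equation}\label{D}
D_n(g)=\prod_{k=1}^n\det(1+[g]_{n-k+1})^{\lambda_k-\lambda_{k-1}}\;
\overline{\det(1+[g]_{n-k+1})}^{\;\mu_k-\mu_{k-1}} .
\end{equation}
These minors vanish only on a proper real-analytic subset of the
connected group $G_n$, and we discard this null set. For $\K=\R,\HH$
they are then positive. For $\K=\CC$ the eigenvalues of $1+[g]_k$ lie in
the open right half-plane. We let $\log\det(1+[g]_k)$ be the sum of
their principal logarithms, and define the powers in \eqref{D} by this
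logarithm and its conjugate.

\head{Theorem 0.1} (Neretin \cite[Theorem 1.6]{Ner}).
{\it Let $n\ge1$, and $n\ge2$ if $\K=\R$. Write $\lambda=\lambda_n$,
$\mu=\mu_n$, and suppose that
$$
\Re(\lambda+\mu)>-\rho_n,\qquad\text{where }\ \rho_n=\tfrac12d(n+1)-1 .
$$
Then $\Upsilon$ takes the measure $D_n\,d\sigma_n$ to
$c_nD_{n-1}\,d\sigma_{n-1}$, where
\begin{align*}
&\textup{a)}\ \ \K=\R,\quad\rho_n=\tfrac{n-1}2:
&c_n&=2^{\lambda}\,
\frac{\Gamma(n-1)\,\Gamma(\lambda+\frac{n-1}2)}
     {\Gamma(\frac{n-1}2)\,\Gamma(\lambda+n-1)};\\
&\textup{b)}\ \ \K=\CC,\quad\rho_n=n:
&c_n&=\frac{\Gamma(n)\,\Gamma(n+\lambda+\mu)}
           {\Gamma(n+\lambda)\,\Gamma(n+\mu)};\\
&\textup{c)}\ \ \K=\HH,\quad\rho_n=2n+1:
&c_n&=\frac{\Gamma(2n)\,\Gamma(2n+\lambda+1)}
           {\Gamma(2n+\lambda/2)\,\Gamma(2n+\lambda/2+1)}.
\end{align*}}

\head{Remark.} The parameters with $k<n$ are arbitrary, so the measures
need not be finite. The precise assertion is that
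\begin{equation}\label{push}
\int_{G_n}\varphi(\Upsilon(g))\,D_n(g)\,d\sigma_n(g)
=c_n\int_{G_{n-1}}\varphi(h)\,D_{n-1}(h)\,d\sigma_{n-1}(h),
\end{equation}
with absolute convergence, for every Borel function $\varphi$ such that
$\varphi D_{n-1}$ is integrable. On the one-point group $\SO(1)$ formula
a) is indeterminate, and \eqref{push} holds trivially with
$c_1=2^{\lambda_1}$.\eop

A known invariance argument reduces the theorem to finding the mean of a
power of $1+u_1$, where $u$ runs over the unit sphere of $\K^n$. In
\cite{Ner} this mean is found by three separate calculations, two of
them with hypergeometric series. Our observation is that the sphere has
coordinates $t\in\Im\K$, $v\in\K^{n-1}$ in which its measure is a
product measure and
$$
1+u_1=\frac2{(1-t)(1+|v|^2)} .
$$
The three values of $c_n$ and the domain of convergence can be read off
from this.

Section 1 contains the whole proof, including the known reduction. In
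Section 2 we derive the Hua type integrals, recover the other theorem of
\cite{Ner} (which is no longer needed for them), and compare the
argument with the earlier ones in \cite{Ner,Ols,BO,BHNY,BNR}.

\section{THE MAP $\Upsilon$ AND COORDINATES ON THE SPHERE}

Let $N=dn\ge2$, $\rho=\rho_n=(N+d)/2-1$ and $s=\lambda+\mu$. Let $du$ be
the uniform probability measure on the unit sphere
$S\subset\K^n=\R^N$. For $z\in\K$ with $\Re z>0$ put
$$
f(z)=|z|^{\lambda}\quad(\K=\R,\HH),\qquad\qquad
f(z)=z^{\lambda}\,\overline z^{\,\mu}\quad(\K=\CC).
$$

\subsection{Reduction to the Sphere}

The facts in this subsection come from \cite{Ner}. The proof of
unitarity is the one in \cite[Lemma 3.1]{Ols}.

\head{Lemma 1.1.} {\it Let $h=\Upsilon(g)$. Then $h\in G_{n-1}$ and
\begin{equation}\label{mult}
D_n(g)=f(1+p)\,D_{n-1}(h).
\end{equation}
If Borel functions $F,\Phi$ are nonnegative, or if both integrals on the
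right converge absolutely, then
\begin{equation}\label{indep}
\int_{G_n}F(p)\,\Phi(h)\,d\sigma_n(g)
=\int_SF(u_1)\,du\cdot\int_{G_{n-1}}\Phi\,d\sigma_{n-1}.
\end{equation}}

\head{Proof.} For $w\in\K^{n-1}$ and $z=-(1+p)^{-1}Qw$ we have
\begin{equation}\label{graph}
g\begin{pmatrix}z\\w\end{pmatrix}
=\begin{pmatrix}-z\\\Upsilon(g)w\end{pmatrix}.
\end{equation}
Hence $|hw|=|w|$. If $\K=\R$, then $\det T=(g^{-1})_{11}=p$, so
$$
(1+p)\det h=\det\begin{pmatrix}1+p&Q\\R&T\end{pmatrix}
=\det g+\det T=1+p .
$$
Thus $h\in G_{n-1}$ in all cases.

Clearing the first column of $1+[g]_k$ by row operations gives
$$
\det(1+[g]_k)=\det(1+p)\,\det(1+[h]_{k-1}).
$$
For $\K=\CC$ the logarithms add as well. Indeed, replace $g$ by $rg$,
$0\le r\le1$. By \eqref{graph}, $\|\Upsilon(rg)\|\le r$, so all three
logarithms are continuous in $r$, and they vanish at $r=0$. The
exponents in \eqref{D} sum to $\lambda$ and to $\mu$, and \eqref{mult}
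follows.

Right multiplication of $g$ by
$\left(\begin{smallmatrix}1&0\\0&B\end{smallmatrix}\right)$, where
$B\in G_{n-1}$, preserves $\sigma_n$ and $p$ and changes $h$ to $hB$.
Averaging over $B$ replaces $\Phi(h)$ by $\int\Phi\,d\sigma_{n-1}$. Since
the first column of $g$ is uniform on $S$, we get \eqref{indep}.\eop

\subsection{Separation of Variables}

Here $\Im\K\simeq\R^{d-1}$ is the space of purely imaginary elements. An
integral over a zero-dimensional space means the value at $0$. The symbol
$\const$ denotes positive factors that depend only on $n$ and $\K$.

\head{Lemma 1.2.} {\it The sphere $S$ without one point has coordinates
$(t,v)\in\Im\K\times\K^{n-1}$ such that
\begin{equation}\label{split}
1+u_1=\frac2{(1-t)(1+|v|^2)},\qquad
du=\const\cdot\frac{dt}{(1+|t|^2)^{\rho}}\cdot
\frac{dv}{(1+|v|^2)^{N-1}} .
\end{equation}}

\head{Proof.} Let $e=(1,0,\dots,0)$. The stereographic map
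$u=-e+2x/|x|^2$ takes the real hyperplane $\Re x_1=1$ bijectively onto
$S\setminus\{-e\}$. It is an inversion followed by a shift, and it
multiplies lengths at $x$ by $2/|x|^2$. Hence
$du=\const\cdot|x|^{-2(N-1)}dx$, where $dx$ is the Lebesgue measure on
the hyperplane. Each point of the hyperplane can be written uniquely as
$$
x=\begin{pmatrix}1\\v\end{pmatrix}(1+t),\qquad
t\in\Im\K,\quad v\in\K^{n-1}.
$$
Then
$$
|x|^2=(1+|t|^2)(1+|v|^2),\qquad dx=(1+|t|^2)^{(N-d)/2}\,dt\,dv .
$$
Since $1+|t|^2=(1+t)(1-t)$ and $N-1-(N-d)/2=\rho$, both formulas
follow.\eop

\subsection{Proof of Theorem 0.1}

We use the beta integrals of Euler and Cauchy:
\begin{align}
\int_{\R^k}\frac{dv}{(1+|v|^2)^{a}}
&=\pi^{k/2}\,\frac{\Gamma(a-k/2)}{\Gamma(a)},
&&\Re a>k/2,\label{euler}\\
\int_{\R}\frac{d\xi}{(1-i\xi)^{a}(1+i\xi)^{b}}
&=2^{2-a-b}\pi\,\frac{\Gamma(a+b-1)}{\Gamma(a)\Gamma(b)},
&&\Re(a+b)>1.\label{cauchy}
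\end{align}

By Lemma 1.1 with $\Phi=\varphi D_{n-1}$, the identity \eqref{push} holds
with $c_n=\int_Sf(1+u_1)\,du$, provided this integral converges
absolutely. The function $f$ is positively homogeneous of degree $s$, so
Lemma 1.2 gives
\begin{equation}\label{two}
c_n=\const\cdot2^s\int_{\K^{n-1}}\frac{dv}{(1+|v|^2)^{N-1+s}}\cdot J,
\qquad
J=\int_{\Im\K}\frac{f\bigl((1-t)^{-1}\bigr)}{(1+|t|^2)^{\rho}}\,dt .
\end{equation}
The ratio $|f(z)|/|z|^{\Re s}$ lies between two positive constants.
Therefore the integral in $v$ (present for $n>1$) converges absolutely
exactly when $\Re s>-\rho$, and the integral in $t$ (present for $d>1$)
exactly when $\Re s>-(N-1)$. We have $\rho\le N-1$, with equality for
$n=1$. So in every case absolute convergence is equivalent to
$\Re s>-\rho$. By \eqref{euler},
$$
c_n=\const\cdot\frac{2^s\,\Gamma(\rho+s)}{\Gamma(N-1+s)}\cdot J .
$$

a) For $\K=\R$ there is no variable $t$, and $J=1$.

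b) For $\K=\CC$ put $t=i\xi$. By \eqref{cauchy} with $a=n+\lambda$,
$b=n+\mu$,
$$
J=\const\cdot\frac{2^{-s}\,\Gamma(N-1+s)}{\Gamma(n+\lambda)\,\Gamma(n+\mu)} .
$$

c) For $\K=\HH$, formula \eqref{euler} with $k=3$ and the duplication
formula $\Gamma(z-\frac12)\Gamma(z)=2^{2-2z}\sqrt\pi\,\Gamma(2z-1)$ give
$$
J=\pi^{3/2}\,\frac{\Gamma(2n+\lambda/2-1/2)}{\Gamma(2n+\lambda/2+1)}
=\const\cdot\frac{2^{-s}\,\Gamma(N-1+s)}
{\Gamma(2n+\lambda/2)\,\Gamma(2n+\lambda/2+1)} .
$$

In each case we obtain the stated value of $c_n$ up to a factor
independent of $\lambda,\mu$. At $\lambda=\mu=0$ both the integral and
the stated value equal $1$, so this factor is $1$.\eop

\head{Remark.} Both beta integrals come directly from the
$\Gamma$-integral. For \eqref{euler}, integrate
$\Gamma(a)(1+|v|^2)^{-a}=\int_0^\infty r^{a-1}e^{-r(1+|v|^2)}dr$ in $v$.
For real $a,b>1$, \eqref{cauchy} is the Parseval identity for the
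functions $r^{a-1}e^{-r}/\Gamma(a)$ and $r^{b-1}e^{-r}/\Gamma(b)$ on
$r>0$, and both sides are holomorphic for $\Re(a+b)>1$.\eop

\section{MATRIX INTEGRALS AND COMPLEMENTS}

\subsection{Integrals over the Classical Groups}

Let $c_k$ be the factor of Theorem 0.1 for the group $G_k$ and the
parameters $\lambda_k,\mu_k$. Recall that $c_1=2^{\lambda_1}$ for
$\K=\R$.

\head{Corollary 2.1} (\cite[Corollary 2.1]{Ner}).
{\it The function $D_n$ is integrable if and only if
$\Re(\lambda_k+\mu_k)>-\rho_k$ for all $k\le n$, where $k=1$ is omitted
for $\K=\R$. In this case}
$$
\int_{G_n}D_n\,d\sigma_n=c_1c_2\cdots c_n .
$$

\head{Proof.} By Lemma 1.1, $\int|D_n|\,d\sigma_n$ equals
$\int_S|f(1+u_1)|\,du\cdot\int|D_{n-1}|\,d\sigma_{n-1}$, and the
finiteness of the first factor was settled after \eqref{two}. Induction
gives the criterion. For the value, iterate \eqref{push} with
$\varphi=1$.\eop

When the densities are positive, the probability measures
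$(c_1\cdots c_n)^{-1}D_n\,d\sigma_n$ are therefore consistent under
$\Upsilon$. This is the input for the inverse limits constructed in
\cite[Section 3]{Ner}.

\subsection{Projection to a Matrix Ball}

The original proof of Theorem 0.1 starts from the next statement, which
is obtained in \cite{Ner} from the radial part of the Haar measure and
the Selberg integral. We have not used it. For completeness we prove it
by the classical device of adding one column at a time (compare
\cite[Chapter 2]{Hua}), for which we claim no novelty.

\head{Proposition 2.2} (\cite[Theorem 1.3]{Ner}).
{\it Let $n\ge2m$ and $\tau=d(n-2m+1)/2$. The image of $\sigma_n$ under
$g\mapsto(h,Z)=(\Upsilon^m(g),[g]_m)$ is
$$
\pi^{-dm^2/2}\prod_{j=1}^m
\frac{\Gamma(\tau+(m+j-1)d/2)}{\Gamma(\tau+(j-1)d/2)}\cdot
\det(1-Z^*Z)^{\tau-1}\,dZ\,d\sigma_{n-m}(h),\qquad\|Z\|<1 .
$$}

\head{Proof.} Averaging over $G_{n-m}$ as in Lemma 1.1 shows that $h$ is
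Haar distributed and independent of $Z$. For $l>m$, the vector $y$ of the
first $m$ coordinates of a uniform unit vector $u\in\K^l$ has the
standard density
$$
\gamma_l\,(1-|y|^2)^{d(l-m)/2-1},\quad|y|<1,\qquad
\gamma_l=\pi^{-dm/2}\,\frac{\Gamma(dl/2)}{\Gamma(d(l-m)/2)} .
$$
Let $z_1,\dots,z_m$ be the columns of $Z$, and put
$A_k=1-\sum_{j\le k}z_jz_j^*$. Given the first $k-1$ columns of $g$, the
next one is $Vu$, where $V$ is an isometry from $\K^l$, $l=n-k+1>m$, onto
their orthogonal complement. The top $m$ rows of $V$ form a matrix $W$
with $WW^*=A_{k-1}$, and $A_{k-1}>0$ by induction. The rows of
$A_{k-1}^{-1/2}W$ are orthonormal, so $z_k=A_{k-1}^{1/2}y$ with $y$
distributed as above. Hence $A_k>0$ and
$\det A_k=(1-|y|^2)\det A_{k-1}$. The conditional density of $z_k$ is thus
$$
\gamma_l\,(\det A_k)^{a_k}\big/(\det A_{k-1})^{a_{k-1}},\qquad
a_k=d(n-m-k+1)/2-1 .
$$
The product over $k$ telescopes to
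$\gamma_{n-m+1}\cdots\gamma_n\,(\det A_m)^{\tau-1}$ on the set $A_m>0$.
This set is $\|Z\|<1$, and $\det A_m=\det(1-Z^*Z)$.\eop

\subsection{Remarks on Earlier Proofs}

a) The reduction to the sphere was already short. Besides
\cite{Ner,Ols}, there is a version based on products of reflections, due
to Bourgade, Hughes, Nikeghbali and Yor \cite{BHNY} and extended to
$\Sp(n)$ by Bourgade, Nikeghbali and Rouault \cite{BNR}.

\smallskip

b) The gain lies in the evaluation of $c_n$. The shortest earlier route
to the full theorem known to us combines one of these reductions with the
density of $u_1$ on the unit ball of $\K$, and then treats the fields
separately. Over $\R$ this gives a beta integral. Over $\CC$ one
multiplies two binomial series, integrates term by term, and applies the
Gauss sum for ${}_2F_1(1)$. This is done in \cite[1.8]{Ner} and, for
$\Re\lambda,\Re\mu>-1/2$, in \cite[2.2]{BHNY}. Over $\HH$ three
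hypergeometric sums must be evaluated and recombined, and $n=1$ requires
a further calculation \cite[1.9]{Ner}. Lemma 1.2 replaces all of these
steps. It covers $n=1$, and it gives the exact domain of convergence with
no series to justify.

\smallskip

c) For $\K=\CC$ and $t=i\tan\theta$, Lemma 1.2 yields the identity in law
of \cite[3.2]{BHNY}. There it is deduced from the value of $c_n$ by a
second use of the Gauss sum. Here the splitting is proved first, for all
$\K$, and $c_n$ is its consequence. The case $\K=\CC$, $n=1$ is the
familiar passage from the circle to the Cauchy integral, see
\cite[1.1]{Ner2}.

\smallskip

d) Rescaling a variable to split an integral into beta integrals is an
old idea. It occurs in the calculation of the Harish-Chandra
$c$-function in rank one \cite[Chapter IV, \S6]{Hel}. It also occurs in
Hua's recursion on Hermitian matrices \cite[Theorem 2.1.5]{Hua}, which
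Borodin and Olshanski \cite[Proposition 3.1]{BO} extended to a complex
parameter. To return from Hermitian matrices to the group, that route
needs the matrix Cayley transform and its Jacobian. Section 1 needs only
the Jacobians of an inversion and of multiplication by a scalar.

\end{document}
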